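# The *DL-Lite* Family, One TBox at a Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Artale, Calvanese, Kontchakov and Zakharyaschev determined the worst-case data complexity of reasoning in forty *DL-Lite* logics. We strengthen their classification of logics to a classification of individual TBoxes. For every TBox that separates role inclusions from at-most restrictions, satisfiability without the unique name assumption is either in P or NP-complete. If the at-most restrictions are functionality constraints, then satisfiability is in AC⁰ or complete for one of LogSpace, NLogSpace and P. All these cases are distinguished by explicit, decidable conditions. For functionality constraints without transitivity, we also prove that answering positive existential queries is in AC⁰ or complete for one of LogSpace, P and coNP. Finally, for TBoxes without the separation, we locate the boundary of AC⁰ when names are not unique, and we exhibit a Horn TBox that is complete for the comparator circuit class CC when they are.

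## 1. Introduction

The *DL-Lite* description logics provide access to large data sets through an ontology. Their standard complexity classification is due to Artale, Calvanese, Kontchakov and Zakharyaschev (2009), cited below as ACKZ. In 32 of the 40 logics studied there, a role that occurs in an at-most restriction has no proper sub-roles. For these logics, the data complexity of satisfiability is as follows:

- under the unique name assumption (UNA) it is in AC⁰, or NLogSpace-complete if roles may be transitive;
- without the UNA it is P-complete in the presence of functionality constraints;
- without the UNA it is NP-complete in the presence of arbitrary number restrictions.

The last two cases matter because OWL does not adopt the UNA. However, each lower bound says only that *some* TBox of the logic is hard. An application has one fixed TBox, and the bounds do not tell us whether that TBox is among the hard ones.

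The aim of this article is to answer that question. Subject to two conventions on role constraints, given in Section 2.1, we prove the following.

1. For every TBox of the 32 logics, satisfiability without the UNA is in P or NP-complete. Four explicit patterns account for all the hard TBoxes.
2. For every TBox of the 20 logics among them whose at-most restrictions are functionality constraints, satisfiability is in AC⁰, LogSpace-complete, NLogSpace-complete or P-complete.
3. For every TBox of the 16 logics among these that have no transitivity, query answering is in AC⁰, LogSpace-complete, P-complete or coNP-complete.

Two findings may be unexpected. First, a number restriction that forces a real choice between identifications of objects need not cause NP-hardness, since some such TBoxes reduce to 2SAT. Second, functional roles that branch recursively need not cause P-hardness, since the branches must also be able to meet again. Whenever they cannot, the polynomial upper bound of ACKZ improves to logarithmic space (nondeterministic, if transitive roles require it).

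Section 2 defines the logics, Section 3 states the results, and Section 4 compares them with earlier work. Sections 5–7 classify satisfiability, and Section 8 classifies query answering. Section 9 treats the remaining eight logics. Section 10 lists what is left open.

## 2. The Logics and Their Obstructions

### 2.1 Syntax and Semantics

A *role* is a role name $P$ or its inverse $P^-$. *Concepts* are given by

$$C ::= \bot \mid A \mid {\geq}q\,R \mid {\geq}q\,R.C \mid \neg C \mid C_1\sqcap C_2,$$

and $\exists R$ abbreviates ${\geq}1\,R$. A *TBox* $\mathcal T$ is a finite set of concept inclusions, role inclusions and role constraints $\mathsf{Dis}(R,S)$, $\mathsf{Irr}(P)$, $\mathsf{Ref}(P)$, $\mathsf{Tra}(P)$. Symmetry and asymmetry are written as $P^-\sqsubseteq P$ and $\mathsf{Dis}(P,P^-)$. An *ABox* is a finite set of assertions $A(a)$, $\neg A(a)$, $P(a,b)$, $\neg P(a,b)$ and $a\not\approx b$. The semantics is the usual one, and **the UNA is not assumed unless we say so**. Models of a TBox are closed under disjoint unions.

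Let $\sqsubseteq^*$ be the preorder generated by the role inclusions and their inverses. We identify equivalent roles, so $R=R^-$ when $R$ is symmetric. A role $R$ is

- *transitive* if it or its inverse is declared transitive;
- *simple* if no $S\sqsubseteq^*R$ is transitive;
- *reflexive* if $P\sqsubseteq^*R$ or $P^-\sqsubseteq^*R$ for some $P$ declared reflexive;
- *bounded* if some ${\geq}q\,R$ with $q\geq2$ occurs negatively in $\mathcal T$.

We call $\mathcal T$ *separated* if the following hold.

**(S1)** Qualified restrictions ${\geq}q\,R.C$ occur only positively, and only with unbounded $R$.

**(S2)** Bounded roles are simple and have no proper sub-roles.

**(S3)** The roles in $\mathsf{Dis}$ and $\mathsf{Irr}$ are simple, and bounded roles are not reflexive.

Conditions (S1) and (S2) hold in the logic $\textit{DL-Lite}_{bool}^{(\mathcal{HN})^+}$ of ACKZ, when their conditions (A₁)–(A₃) are read modulo role equivalence. This is the largest of the 32 logics. Condition (S3) consists of our two conventions, the first of which is also imposed by OWL 2. It is vacuous for TBoxes without role constraints.

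An *F-TBox* is a separated TBox in which ${\geq}q\,R$ with $q\geq2$ occurs negatively only in functionality constraints ${\geq}2\,R\sqsubseteq\bot$. Until Section 9, $\mathcal T$ is a fixed satisfiable separated TBox.

### 2.2 Obstructions

Fix a finite signature for ABoxes that contains the symbols of $\mathcal T$ and at least one further role name $E$. Let $N\geq2$ be at least as large as every number in $\mathcal T$.

A *flag* is a property of the form $A$, $\neg A$, $\exists R$ or $\neg\mathit{loop}_P$, where the last one holds at $x$ if $P(x,x)$ is false. A *demand* is a set of flags and of concepts ${\geq}q\,R$, with $R$ bounded and $2\leq q\leq N$, that contains ${\geq}(q-1)\,R$ whenever it contains ${\geq}q\,R$. A demand is *feasible* if some element of some model of $\mathcal T$ satisfies all its members.

An *obstruction* is an inclusion-minimal infeasible demand. With $\Gamma$ denoting a set of flags, there are four kinds:

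- a *flag obstruction* $\Gamma$;
- a *rule* $(\Gamma;R)$, which is an obstruction $\Gamma\cup\{{\geq}2\,R\}$;
- a *choice* $(\Gamma;R,S)$, which is an obstruction $\Gamma\cup\{{\geq}2\,R,{\geq}2\,S\}$ with $R\neq S$;
- a *wide obstruction*, which contains some ${\geq}3\,R$, or contains ${\geq}2\,R$ for three different roles.

A role $F$ is *functional* if $(\{\exists F\};F)$ is a rule. In particular, a role that is empty in all models does not count as functional. We call $\mathcal T$ *plain* if each obstruction is a flag obstruction or a rule of this form. Every F-TBox is plain.

## 3. Reasoning with a Fixed TBox

### 3.1 Reasoning Problems

The problem $\mathrm{Sat}(\mathcal T)$ asks whether a given ABox $\mathcal A$ is *satisfiable*, that is, has a common model with $\mathcal T$. Instance checking for concept names is equivalent to its complement. Indeed, $A(a)$ is entailed iff adding $\neg A(a)$ destroys satisfiability, and an assertion with a fresh concept name is entailed iff $\mathcal A$ is unsatisfiable.

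Our lower bounds use inequalities and the extra role $E$. Inequalities are only a convenience, as $a\not\approx b$ can be replaced by $E(c,a)$ and $\neg E(c,b)$ with a fresh $c$. LogSpace-hardness refers to AC⁰ reductions, and all other hardness results to logspace reductions.

### 3.2 The Criteria

Say that $Q$ *triggers* $R$, written $Q\to R$, if $R\neq Q^-$ and there is a rule $(\Gamma;R)$ such that $\Gamma\cup\{\exists Q^-\}$ is feasible. Intuitively, identifying two $Q$-successors may then force us to identify their $R$-successors. A role is *dependent* if it is reachable by zero or more $\to$-steps from one of the two roles of a choice.

The patterns responsible for NP-hardness are the following.

**(N1)** There is a wide obstruction.

**(N2)** There is a dependent $Q$ such that $Q^-$ is not functional, or there are distinct dependent $Q,Q'$ such that $\{\exists Q^-,\exists Q'^-\}$ is feasible.

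**(N3)** There are a dependent $Q$ and a choice $(\Gamma;R,S)$ such that both $\Gamma\cup\{\exists Q^-,{\geq}2\,R\}$ and $\Gamma\cup\{\exists Q^-,{\geq}2\,S\}$ are feasible.

**(N4)** There are a dependent $Q$ and a transitive role $P$ such that $Q\not\sqsubseteq^*P$ and $\{\exists Q^-,\exists P,\exists P^-\}$ is feasible.

For plain $\mathcal T$, a *component* is a strongly connected component of $\to$ on the functional roles. A *fork* in a set $\Phi$ of roles is a triple $F,G_1,G_2\in\Phi$ such that $F^-,G_1,G_2$ are pairwise distinct and $\{\exists F^-,\exists G_1,\exists G_2\}$ is feasible. A component $\Psi$ is a *knot* if

- $\Psi$ contains a fork, and
- $\Psi^-=\{F^-\mid F\in\Psi\}$ contains a fork or a role that is not functional.

Finally, a transitive role $P$ is *live* if $\{\exists P,\exists P^-\}$ is feasible.

### 3.3 Summary of Complexity Results

**Theorem 3.1** *Let $\mathcal T$ be a satisfiable separated TBox.*

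(i) *Suppose that the UNA is adopted, or that $\mathcal T$ has only flag obstructions. Then $\mathrm{Sat}(\mathcal T)$ is in* AC⁰ *if there is no live role,* LogSpace-*complete if there are live roles and all of them are symmetric, and* NLogSpace-*complete otherwise.*

(ii) *Without the UNA, $\mathrm{Sat}(\mathcal T)$ is* NP-*complete if one of* (N1)–(N4) *holds, and is in* P *otherwise. It is* LogSpace-*hard if some obstruction is not a flag obstruction.*

(iii) *Suppose that $\mathcal T$ is plain and has a functional role. Without the UNA, $\mathrm{Sat}(\mathcal T)$ is* P-*complete if $\mathcal T$ has a knot. If it has none, the problem is* NLogSpace-*complete when some live role is not symmetric, and* LogSpace-*complete otherwise.*

For plain TBoxes without the UNA, this gives the following table. All entries other than AC⁰ are completeness results.

| | no live role | live roles, all symmetric | a non-symmetric live role |
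|---|---|---|---|
| no functional role | in AC⁰ | LogSpace | NLogSpace |
| functional roles, no knot | LogSpace | LogSpace | NLogSpace |
| a knot | P | P | P |

If ABoxes may contain equalities, the AC⁰ entry becomes LogSpace-complete and nothing else changes, because equalities can be eliminated by undirected reachability (ACKZ, Lemma 8.1). The criteria are decidable by Remark 5.4. The corresponding result for query answering is Theorem 8.1.

**Example 3.2** A single functionality constraint gives LogSpace-completeness. Two functional roles $F,G$ form a knot, which disappears when $\exists F\sqsubseteq\neg\exists G$ is added. If $F,G,F^-,G^-$ are all functional, there is again a knot. Adding $\exists F^-\sqsubseteq\neg\exists G^-$, as one would for left and right children in a binary tree, leaves a fork but no knot. The complexity then drops from P to LogSpace.

**Example 3.3** The TBox $\{A\sqsubseteq\neg{\geq}2\,R\}$ is in P, although its logic is NP-complete. The TBox $\{{\geq}2\,R\sqsubseteq\neg{\geq}2\,S\}$ is NP-complete by (N2). Now make $R^-$ and $S^-$ functional, and make $\exists R$, $\exists R^-$, $\exists S^-$ pairwise disjoint. The choice remains, but (N1)–(N4) all fail and the problem is in P.

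## 4. The Landscape of Non-Uniform Classifications

The classification of individual TBoxes was initiated by Lutz and Wolter (2017). They proved a P/coNP dichotomy for query answering with $\mathcal{ALCFI}$ TBoxes of depth one. Hernich, Lutz, Papacchini and Wolter (2017) extended it to $\mathcal{ALCHIQ}$ of depth one, and later compared query evaluation with and without the UNA (Hernich et al., 2018). These dichotomies quantify over all queries, so that every disjunction visible to a query causes hardness. They do not classify satisfiability, which can be easy for highly disjunctive TBoxes, and they do not separate the classes inside P.

Finer classifications are known in other settings. They cover queries mediated by $\mathcal{EL}$ ontologies (Lutz & Sabellek, 2022), certain queries mediated by a covering axiom (Gerasimova et al., 2022), and *DL-Lite* with closed predicates (Lutz, Seylan, & Wolter, 2019). Identification of objects is not the source of complexity in any of them.

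Reasoning with functional roles without the UNA is a form of congruence closure. This problem is P-complete in general (Kozen, 1977; see also Dwork, Kanellakis, & Mitchell, 1984) and parallelizable for one unary function (Kanellakis & Revesz, 1989). The closest result to Theorem 3.1 (iii) that we know is the LogSpace/P dichotomy of Ganardi, Majumdar and Zetzsche (2022) for bidirected reachability in valence systems. It includes the cases of one counter and of a pushdown, which correspond to one and two unconstrained functional roles. A TBox also restricts which roles may meet at an object, and these restrictions lead to forks and knots.

Several tools below are borrowed. The unraveling in Section 5 and the guessing and merging of objects come from ACKZ. Representing a truth value by the equality of two objects is standard in hardness proofs for unification. Lemma 7.2 is in essence the one-counter case of Ganardi et al., who also obtain P-hardness from subgroup membership in free groups. The covering argument in Lemma 7.1 follows Stallings (1983). The coNP lower bound in Section 8 is the argument of Schaerf (1993) as generalized by Lutz and Wolter, and the unrolling in Theorem 9.2 follows Mayr and Subramanian (1992).

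## 5. Satisfiability: Local Conditions

### 5.1 Profiles and Unraveling

We regard an assertion $R(a,b)$ as an *$R$-edge* from $a$ to $b$, and also as an $R^-$-edge from $b$ to $a$. A *$P$-path* is a nonempty path whose edges have roles $\sqsubseteq^*P$. Let $R^{\mathcal A}$ consist of the pairs $(a,b)$ such that

- there is an $S$-edge from $a$ to $b$ with $S\sqsubseteq^*R$, or
- $a=b$ and $R$ is reflexive, or
- there is a $P$-path from $a$ to $b$ for some transitive $P\sqsubseteq^*R$.

These *generated relations* are the least ones that contain the edges and satisfy the role inclusions and the reflexivity and transitivity constraints. For bounded $R$, the relation $R^{\mathcal A}$ consists of the $R$-edges alone.

The *flags of $a$* are the concept literals asserted for $a$, the flags $\neg\mathit{loop}_P$ with $\neg P(a,a)\in\mathcal A$, and the flags $\exists R$ such that $a$ has an $R^{\mathcal A}$-successor. The *profile* of $a$ additionally contains ${\geq}q\,R$, for bounded $R$ and $2\leq q\leq N$, whenever $a$ has at least $q$ such successors.

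A *role clash* is an assertion $a\not\approx a$, an assertion $\neg P(a,b)$ with $(a,b)\in P^{\mathcal A}$, or a violation of $\mathsf{Dis}$ or $\mathsf{Irr}$ by the generated relations. A *clash* is a role clash or an object whose set of flags is infeasible. An ABox with a clash is unsatisfiable.

**Lemma 5.1** *An ABox $\mathcal A$ is satisfiable under the UNA iff it has no role clash and all its profiles are feasible.*

**Proof** Necessity is clear. For sufficiency, use disjoint unions to obtain a model $\mathcal I$ of $\mathcal T$ with an element $h(a)$ satisfying the profile of each object $a$. Starting from the edges of $\mathcal A$, process every old or new element $w$ once, as follows. An *$R$-child* of $w$ is a fresh element with an $R$-edge from $w$.

- For unbounded $R$, add one $R$-child for each $R$-successor $d$ of $h(w)$, and let $h$ map it to $d$.
- For bounded $R$, let $n$ be the number of $R$-successors of $h(w)$. Add as few $R$-children as are needed for $w$ to have at least $\min(n,N)$ outgoing $R$-edges. Map them to arbitrary $R$-successors of $h(w)$.

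Let $\mathcal J$ interpret roles by the relations generated by all these edges, and put $w\in A^{\mathcal J}$ iff $h(w)\in A^{\mathcal I}$. We call $\mathcal J$ an *unraveling* of $\mathcal A$. The map $h$ preserves all new edges.

For bounded $R$, the elements $w$ and $h(w)$ have the same number of $R$-successors, counted up to $N$. Indeed, $w$ has no surplus before it is processed. For an object, this follows from its profile. A child has at most one outgoing $R$-edge at that point, and $h$ preserves it.

For arbitrary $R$, if $w\in(\exists R)^{\mathcal J}$, then $R$ is reflexive or an edge with a role $\sqsubseteq^*R$ leaves $w$. In either case $h(w)\in(\exists R)^{\mathcal I}$.

Write each concept inclusion as $\top\sqsubseteq C$ with $C$ in negation normal form. The two observations and (S1) show, by induction on the subconcepts $D$ of $C$ down to its possibly negated atoms, that $h(w)\in D^{\mathcal I}$ implies $w\in D^{\mathcal J}$. So the concept inclusions hold in $\mathcal J$.

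The roles in $\mathsf{Dis}$ and $\mathsf{Irr}$ are simple. A violation on a pair of objects would therefore be a role clash. Any other violation would lie on a new edge or on a loop due to reflexivity, and $h$ would carry it to $\mathcal I$.

Finally, suppose that $\neg P(a,b)\in\mathcal A$ fails in $\mathcal J$. As $(a,b)\notin P^{\mathcal A}$, the cause is a $P'$-path for some transitive $P'\sqsubseteq^*P$. Delete its excursions into the attached trees. If any edge remains, we obtain a role clash. Otherwise $a=b$, and $h$ maps the path to $\mathcal I$, contrary to the flag $\neg\mathit{loop}_P$ of $a$. ∎

**Proof of Theorem 3.1 (i)** If all obstructions are flag obstructions, Lemma 5.1 gives every clash-free ABox a model with the UNA. So it suffices to consider the UNA.

Feasibility of all profiles is a first-order property of $\mathcal A$. When it holds, a transitive role that is not live has no paths of length two. Role clashes are thus first-order definable from reachability along live roles. Reachability is in NLogSpace, which is closed under complement, and is in LogSpace for symmetric roles (Reingold, 2008).

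For hardness, take a live $P$. Encode a graph by $P$-edges and add $\neg P(s,t)$, where $s\neq t$. No simple role receives an edge, and all profiles are feasible. By Lemma 5.1, the ABox is unsatisfiable iff $t$ is reachable from $s$. Here reachability is undirected if $P$ is symmetric and directed otherwise. ∎

### 5.2 Quotients and Gadgets

For an equivalence relation $\sim$ on objects, $\mathcal A/{\sim}$ results from replacing each object by its class. An ABox is satisfiable iff some quotient is satisfiable under the UNA. Hence $\mathrm{Sat}(\mathcal T)$ is in NP. The flags of a class depend only on that class and grow with it, and clashes persist under further merging.

An ABox is *closed* if no profile contains a rule. If a class has all the flags in $\Gamma$ and $(\Gamma;R)$ is a rule, then its $R$-successors have to be merged. Repeating such steps computes, in polynomial time, the *closure* of a relation: the least equivalence that contains it and has a closed quotient. A model that identifies the pairs in a relation also identifies those in its closure.

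An ABox is *thin* if no edge leads from an object to itself and at most one edge joins any two objects.

**Lemma 5.2** *A thin ABox with feasible profiles violates no $\mathsf{Dis}$ or $\mathsf{Irr}$ constraint. If its edges form a forest, it violates no assertion $\neg P(a,a)$ either.*

**Proof** A violation of $\mathsf{Dis}$ or $\mathsf{Irr}$ would come from reflexivity alone or from a single $Q$-edge. Then $\mathcal T$ would be unsatisfiable or $\{\exists Q\}$ infeasible.

If $\neg P(a,a)$ is violated, then either $P$ is reflexive or there is a closed $P'$-path at $a$ for a transitive $P'\sqsubseteq^*P$. In a forest, such a path traverses some $Q$-edge leaving $a$ in both directions, so $Q,Q^-\sqsubseteq^*P'$. In both cases the flags of $a$ are infeasible. ∎

The *star* of a demand $D$ has a center $a$ with the assertions for the literals and the flags $\neg\mathit{loop}_P$ in $D$. For each $\exists R\in D$, it has $R$-edges from $a$ to $q$ fresh leaves, where $q$ is maximal with ${\geq}q\,R\in D$. To *equip* an object with a set $\Gamma$ of flags, we add the same assertions, but create an $R$-leaf only if the object has no $R$-successor yet. When describing profiles, we omit flags implied by role inclusions and reflexivity, and flags concerning $E$. They do not affect feasibility in our gadgets.

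**Lemma 5.3** *If some ABox is satisfiable, but not under the UNA, then $\mathrm{Sat}(\mathcal T)$ is* LogSpace-*hard. This does not require $\mathcal T$ to be separated.*

**Proof** Adding inequalities one at a time, we find a satisfiable ABox $\mathcal B$ that entails $b=c$ for two distinct names. Given an undirected graph with vertices $s\neq t$, take a fresh copy of $\mathcal B$ for each edge $\{u,v\}$ and rename its $b,c$ to $u,v$. Add $s\not\approx t$.

If $s$ and $t$ are connected, the result is unsatisfiable. Otherwise, take one copy of a model of $\mathcal B$ for each connected component, and interpret all copies of $\mathcal B$ from that component in it. ∎

Suppose that an obstruction contains ${\geq}2\,R$. Its star is not satisfiable under the UNA. By minimality and Lemmas 5.1 and 5.2, it becomes satisfiable under the UNA when any two of its $R$-leaves are merged. This proves the last claim of Theorem 3.1 (ii).

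**Remark 5.4** Unraveling a single object shows that, in a feasibility test, $\neg\mathit{loop}_P$ can be replaced by two requirements. The role $P$ must not be reflexive, and $\neg\exists Q$ must hold whenever $Q,Q^-\sqsubseteq^*P'\sqsubseteq^*P$ for a transitive $P'$. Feasibility thus reduces to concept satisfiability, and all criteria of Theorem 3.1 are decidable. For an F-TBox, they require $O(|\mathcal T|^3)$ satisfiability tests for conjunctions of at most three concepts $\exists R$. For core, Krom and Horn TBoxes, these take polynomial time (ACKZ, Corollary 5.20).

## 6. Number Restrictions: P or NP

### 6.1 The Hard Cases

A *trilemma* is an ABox together with three equalities between its objects such that every model satisfies at least one of them, and each is the only one satisfied in some model.

**Lemma 6.1** *If there is a trilemma, then $\mathrm{Sat}(\mathcal T)$ is* NP-*hard.*

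**Proof** We reduce satisfiability of CNFs whose clauses have two or three distinct variables and pairwise share at most one variable. To bring a 3CNF into this form, give each occurrence of a variable a fresh name, and link the names of each variable by a cycle of implications, padded to length at least three.

Take a copy of the trilemma for each clause and assign its equalities to the literals. For a binary clause, forbid the third equality by an inequality. For every pair of complementary literal occurrences, with equalities $x=x'$ and $y=y'$, add $E(x,y)$ and $\neg E(x',y')$.

A model selects a literal in every clause and never selects two complementary ones. Conversely, given a satisfying assignment, select one true literal in each clause, and take a model of that copy in which only the selected equality holds. Form the disjoint union and add the asserted $E$-pairs. At most one $E$-pair joins any two copies. So $\neg E(x',y')$ could fail only if both $x=x'$ and $y=y'$ held, which is not the case. ∎

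**Lemma 6.2** *Each of* (N1)–(N4) *yields a trilemma.*

**Proof** Under (N1), the star of a wide obstruction has at least three pairs of leaves attached by the same role. Every model identifies some such pair, and each pair can be the only one identified. Forbid all but three pairs by inequalities.

For the other cases, we build a *$Q$-switch* for a dependent role $Q$. Take a choice $(\Gamma_1;Q_1,S_1)$ and a chain $Q_1\to\dots\to Q_k=Q$, with $Q_{i-1}\to Q_i$ witnessed by a rule $(\Gamma_i;Q_i)$. The switch has the edges

$$S_1(a,c),\quad S_1(a,c'),\quad Q_1(a,x_1),\quad Q_1(a,x_1'),$$
$$Q_i(x_{i-1},x_i),\quad Q_i(x'_{i-1},x'_i)\qquad(1<i\leq k).$$

Equip $a$ with $\Gamma_1$ and each $x_{i-1}$ with $\Gamma_i$. Call $x_k,x_k'$ the *ends* and $c=c'$ the *escape*. Every model satisfies the escape or identifies the ends.

To turn the switch *off*, merge only $c$ and $c'$. To turn it *on*, merge only $x_i$ and $x_i'$ for each $i$. Both quotients are trees with feasible profiles. At $a$, this follows from minimality of the choice. At the $x_i$ and $x_i'$, it follows from the definition of $\to$, where $Q_{i+1}\neq Q_i^-$ ensures that no bounded role is counted twice.

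All quotients below are thin forests, so Lemmas 5.1 and 5.2 apply to them.

*Case* (N2). Put $Q'=Q$ in its first alternative. Take a $Q$-switch with ends $y_0,y_1$, a $Q'$-switch with ends $y_1,y_2$, and a third switch with ends $z,z'$. They share only $y_1$. Add $E(y_0,z)$ and $\neg E(y_2,z')$. Then one of the three escapes must hold.

Turn any one switch off and the other two on. The negative assertion is respected. The class of $y_1$ has one incoming edge from each of the first two switches, and its profile is feasible by (N2). So the escapes form a trilemma.

*Case* (N3). We may assume that (N2) fails. Then $Q^-$ is functional and hence differs from $R$ and $S$. Take a $Q$-switch with ends $x,x'$. Add $R(x,r)$, $R(x',r')$, $S(x,s)$ and $S(x',s')$, and equip $x$ with $\Gamma$. Every model satisfies the escape, $r=r'$ or $s=s'$.

Turning the switch off realizes the escape alone. Turning it on and merging one of the other two pairs realizes that equality alone, by the feasibility conditions in (N3).

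*Case* (N4). Take three $Q$-switches with ends $y_i,y_i'$, for $i=1,2,3$. Add $P(u_{i-1},y_i)$, $P(y_i',u_i)$ and $\neg P(u_0,u_3)$. By transitivity, one of the escapes must hold.

Turn switch $i$ off and the others on. All profiles are feasible by (N4). Every path from $u_0$ to $u_3$ traverses the $Q$-edge into $y_i'$, so it is not a $P$-path. Again the escapes form a trilemma. ∎

### 6.2 Reduction to 2SAT

Assume now that (N1)–(N4) all fail. Let $\mathcal B$ be the quotient of the input by the closure of the identity relation. If $\mathcal B$ has a clash, we reject.

Otherwise, each object of $\mathcal B$ has at most one incoming edge with a dependent role. Two such edges with different roles would give (N2), and two with the same role $Q$ are excluded because $Q^-$ is functional. The source of this edge is the *parent* of the object. An object without a parent is a *root*.

A *variable* is a pair $v=(a,R)$, where $a$ is a root and $R$ is one of the roles of a choice. Let $D_v$ be the set of objects reachable from $a$ by a path of edges with dependent roles that begins with an $R$-edge. These sets are pairwise disjoint and contain no roots.

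For a set $V$ of variables, identify all $R$-successors of $a$ for each $(a,R)\in V$, and let $\sim_V$ be the closure of this relation. Call $V$ *good* if $\mathcal B/{\sim_V}$ has no clash.

**Lemma 6.3** *A set $V$ is good iff all its subsets of size at most two are good. If $V$ is good, every root forms a singleton class of $\sim_V$.*

**Proof** Subsets of good sets are good because clashes persist. Suppose that all subsets of $V$ of size at most two are good.

*One variable.* Let $v\in V$. We claim that the following holds throughout the computation of $\sim_{\{v\}}$:

> (∗) Distinct equivalent objects lie in $D_v$, are entered by the same dependent role, and have equivalent parents.

This is true initially. Suppose that a rule $(\Gamma;R)$ causes a merge at a class $K$. As $\mathcal B$ is closed, $K$ is not a singleton. Let $Q$ be the dependent role entering its members. All $Q^-$-edges from $K$ end in one class, so $R\neq Q^-$. As $\{v\}$ is good, $\Gamma\cup\{\exists Q^-\}$ is feasible. Hence $Q\to R$, the role $R$ is dependent, and the merge preserves (∗).

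*Several variables.* The relations $\sim_{\{v\}}$ are nontrivial on disjoint sets, so their union is an equivalence. Each of its classes has the same flags as in $\mathcal B$ or in some $\mathcal B/{\sim_{\{v\}}}$. These flags are therefore feasible, and the merges they require have been made. Thus the union is $\sim_V$, and only role clashes remain to be excluded.

*Transitive roles.* Suppose that $x\sim_Vy$ are distinct and that their class has the flags $\exists P$ and $\exists P^-$ for a transitive $P$. We show, by induction on the distance of $x$ from its root, that $\mathcal B$ has a $P$-path from $x$ to $y$.

Let $Q$ be the dependent role entering $x$ and $y$. Since (N4) fails for both $P$ and $P^-$, we have $Q,Q^-\sqsubseteq^*P$. If the two parents coincide, go through the common parent. Otherwise they are distinct and equivalent, and they have the flags $\exists P$ and $\exists P^-$ because of their $Q$-edges. The induction hypothesis connects them.

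It follows that every $P$-path in $\mathcal B/{\sim_V}$ from a class $K$ to a class $K'$ gives a $P$-path in $\mathcal B$ from a member of $K$ to a member of $K'$. Consequently, any role clash depends only on the at most two classes at which it occurs. These classes are already formed by at most two variables of $V$, so no role clash exists. ∎

Call $V$ *covering* if it contains $(a,R)$ or $(a,S)$ whenever the profile of a root $a$ in $\mathcal B$ contains a choice $(\Gamma;R,S)$.

**Lemma 6.4** *$\mathcal B$ is satisfiable iff some set of variables is good and covering.*

**Proof** (⇒) Given a model, let $V$ consist of those $(a,R)$ for which the model identifies all $R$-successors of $a$ in $\mathcal B$. This set is covering because choices are infeasible. It is good because the model respects $\sim_V$.

(⇐) The quotient $\mathcal B/{\sim_V}$ is closed and clash-free. By Lemma 5.1 and the failure of (N1), it suffices to show that no class $K$ has a choice $(\Gamma;R,S)$ in its profile. Suppose that one does.

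If a dependent role $Q$ enters $K$, then one of the two demands in (N3) is infeasible. It is contained in the profile of $K$ and contains a flag obstruction or a rule, which is impossible.

Otherwise $K=\{a\}$ for a root $a$, whose profile in $\mathcal B$ also contains the choice. As $V$ is covering, its $R$-successors or its $S$-successors have been merged. This is again a contradiction. ∎

Being covering is a conjunction of positive binary clauses. By Lemma 6.3, being good is a conjunction of negative clauses of size at most two, and these can be computed in polynomial time. So $\mathrm{Sat}(\mathcal T)$ reduces to 2SAT. Together with Lemmas 6.1 and 6.2, this proves Theorem 3.1 (ii).

## 7. Functionality Constraints: LogSpace or P

In this section $\mathcal T$ is plain. Then (N1)–(N4) fail, and so $\mathrm{Sat}(\mathcal T)$ is in P. A profile is feasible iff its flags are feasible and it contains no ${\geq}2\,F$ with $F$ functional. For functional $F$ and $G$, we have $F\to G$ iff $G\neq F^-$ and $\{\exists F^-,\exists G\}$ is feasible.

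### 7.1 Knots are P-hard

**Lemma 7.1** *If $\mathcal T$ has a knot, then $\mathrm{Sat}(\mathcal T)$ is* P-*hard.*

**Proof** Let $\Psi$ be a knot with a fork $F,G_1,G_2$. Every role of $\Psi$ lies on a $\to$-cycle in $\Psi$.

*Case 1: $H^-$ is not functional for some $H\in\Psi$.* We reduce the value problem for monotone circuits with fan-in two and fan-out at most two.

A *wire* is a pair of objects, intended to be equal iff the wire is true. A true input $(x,x')$ is given by $H(a,x),H(a,x')$, and a false one by $H(a,x),H(a',x')$, with fresh $a,a'$. A gate with input wires $(a,a'),(b,b')$ and output wire $(x,x')$ is given by

$$\text{AND:}\quad H(a,x),\ H(a',y),\ H(b,y),\ H(b',x'),$$
$$\text{OR:}\quad H(a,x),\ H(a',x'),\ H(b,x),\ H(b',x'),$$

where $y$ is fresh.

To *extend* a wire $(u,u')$ by a role $G$, add $G(u,v),G(u',v')$ for a fresh wire $(v,v')$. Choose $K\in\Psi$ with $K\to H$. Extend each circuit input and each gate output by the roles that follow $H$ on a $\to$-path from $H$ to $F$. Extend the resulting wire by both $G_1$ and $G_2$, and continue the two branches along $\to$-paths to $K$. The two final wires serve as inputs of subsequent gates. Lastly, add $x\not\approx x'$ for the output $(x,x')$ of the circuit.

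Functionality forces the two objects of every true wire to be equal. So the ABox is unsatisfiable if the circuit evaluates to true.

If it evaluates to false, merge the two objects of every true wire. In an AND gate, also merge $y$ with $x$ if the first input is true, and with $x'$ if the second is true. No false wire is merged. The quotient is thin, and its flags are feasible by the definitions of $\to$ and of a fork. The only role along which an object can have two successors is $H^-$, which is not functional. Lemmas 5.1 and 5.2 give a model.

*Case 2: all roles in $\Psi^-$ are functional.* Then $\Psi^-$ has a fork $F'^-,G_1'^-,G_2'^-$. Build an ABox $\Theta$ from two objects $s,m$ and three internally disjoint paths of length at least two:

- for $i=1,2$, the path $p_i$ leads from $s$ to $m$ and spells a $\to$-walk in $\Psi$ from $G_i$ to $G_i'$;
- the path $p_0$ leads from $m$ to $s$ and spells a $\to$-walk in $\Psi$ from $F'$ to $F$.

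The ABox $\Theta$ is thin. The edges leaving any one object have distinct roles, and all profiles are feasible. At $s$ and $m$, this is exactly what the two forks say. Let $c_i$ be the sequence of roles along $p_ip_0$.

We use the following theorem of Avenhaus and Madlener (1984). Given words $u_1,\dots,u_k,w$ in the free group on $g_1,g_2$, it is P-complete to decide whether $w$ belongs to the subgroup $U$ generated by the $u_j$.

We may assume that the words are nonempty. Replace $g_i$ by $c_i$, and $g_i^{-1}$ by the reversed sequence of inverse roles. Form an ABox with a cycle at an object $o$ spelling each $u_j$, a path from $o$ to $o'$ spelling $w$, and the assertion $o\not\approx o'$.

In any model, $c_1$ and $c_2$ act as partial injections. If a word is defined at a point, then its free reduction is defined there and has the same value. So $w\in U$ forces $o=o'$.

If $w\notin U$, take one copy of $\Theta$ for each right coset $Ug$. Redirect the first edge of $p_i$ so that it leads from copy $Ug$ into copy $Ugg_i$. The resulting structure is thin and has the same profiles as $\Theta$. Our ABox maps homomorphically into it, with $o$ and $o'$ sent to the distinct copies of $s$ at $U$ and $Uw$. The image is a finite ABox, which is satisfiable under the UNA by Lemmas 5.1 and 5.2. ∎

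### 7.2 Merging in Logarithmic Space

An equivalence $\equiv$ on the vertices of a digraph is *forward closed* if $x\equiv y$ implies $x'\equiv y'$ for all arcs $(x,x')$ and $(y,y')$. It is *backward closed* if it is forward closed in the reversed digraph.

**Lemma 7.2** *The least forward closed equivalence containing a given set of pairs is computable in logarithmic space. So is the least equivalence that is both forward and backward closed.*

**Proof** First contract the given pairs, using undirected reachability. Let $n$ be the number of vertices. Form an undirected graph with an edge between $(u,k+1)$ and $(v,k)$ for every arc $(u,v)$ and every level $k\geq0$.

Then $x\equiv y$ iff $(x,0)$ and $(y,0)$ are connected. Indeed, connectivity at level 0 is a forward closed equivalence, because a path can be shifted one level up. Conversely, split a path at its visits to level 0, shift the interior of each piece one level down, and use induction on the length.

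A shortest such path stays below level $n^2$. Otherwise, fix a position on level $n^2$. For each $i\leq n^2$, record the vertices at the last visit to level $i$ up to that position and at the first visit from that position on. Two levels $i<j$ have the same record. Replacing the segment for $i$ by the segment for $j$, shifted down by $j-i$, shortens the path. So undirected reachability in a graph of polynomial size suffices.

For the second claim, first take the forward closure. On its classes, the arcs define a partial function $f$. The backward closure of this quotient relates $x$ and $y$ iff $f^k(x)$ and $f^k(y)$ are defined and equal for some $k\geq0$. That relation is still forward closed. ∎

Let $\Phi$ be a set of functional roles. An ABox is *$\Phi$-closed* if no object has two $F$-successors with $F\in\Phi$. Its *$\Phi$-closure* is the least equivalence with a $\Phi$-closed quotient. Taking the quotient by any equivalence contained in the $\Phi$-closure preserves satisfiability.

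**Lemma 7.3** *If $\Phi$ has no fork, then the $\Phi$-closure of a satisfiable ABox is computable in logarithmic space.*

**Proof** Let $\Phi_2=\{F\in\Phi\mid F^-\in\Phi\}$ and $\Phi_1=\Phi\setminus\Phi_2$. A *port* of an object is a role in $\Phi$ along which it has a successor. An *entry* is an object with an incoming $\Phi_1$-edge. Since there is no fork, every satisfiable ABox has the following properties:

(a) an object with a port in $\Phi_2$ has at most two ports;

(b) an entry has at most one port.

*Step 1: the $\Phi_2$-closure.* Give each object two *darts*, called opposite to each other, and assign its $\Phi_2$-ports to distinct darts. Write $(a,G)$ for the dart of port $G$ at $a$, and $\bar d$ for the opposite of $d$. For each $G$-edge from $a$ to $b$ with $G\in\Phi_2$, draw an arc from $(a,G)$ to $\overline{(b,G^-)}$. Then $(d,e)$ is an arc iff $(\bar e,\bar d)$ is.

Compute the least forward and backward closed equivalence $\equiv$ on darts. By symmetry, $d\equiv e$ iff $\bar d\equiv\bar e$. Hence "$a$ and $b$ have equivalent darts" is an equivalence $\simeq$ on objects. We claim that it is the $\Phi_2$-closure.

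Construct darts and arcs in the same way for the quotient by the $\Phi_2$-closure. There, each dart has at most one outgoing arc and so, by symmetry, at most one incoming arc. Let $f$ map the two darts of each object bijectively to those of its class, respecting ports. The map $f$ preserves arcs, so its kernel is forward and backward closed and contains $\equiv$. Thus $\simeq$ is contained in the $\Phi_2$-closure.

Conversely, let $a\simeq b$ both have a port $G\in\Phi_2$. The dart $(a,G)$ is equivalent to some dart of $b$. That dart has the same $f$-image as $(b,G)$, and so it is $(b,G)$. By forward closure, the $G$-successors of $a$ and $b$ are $\simeq$-equivalent. This proves the claim.

*Step 2: merging entries.* We may now assume that $\mathcal A$ is $\Phi_2$-closed. A *track* is a connected component with respect to the $\Phi_2$-edges, possibly a single object. An *exit* of a track is one of its objects together with a $\Phi_1$-port of that object.

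In a satisfiable $\Phi_2$-closed ABox, *a track with an entry has at most one exit*. For a single object, this is (b). A track with $n\geq2$ objects and an entry has at most $2n-1$ ports in total, by (a) and (b), and a spanning tree uses $2n-2$ of them.

The same count shows that a track with two entries has no exit, and that each of its objects attains the bound in (a) or (b). In a satisfiable $\Phi_2$-closed quotient, these objects can acquire neither new ports nor new $\Phi_2$-neighbors. So *the image of a track with two entries is a whole track without exits*.

Draw an arc from each entry to every $\Phi_1$-successor of an object on its track. Let $\equiv$ now be the least forward closed equivalence that identifies any two $F$-successors of the same object, for $F\in\Phi_1$. Its non-singleton classes consist of entries.

This relation is contained in the $\Phi$-closure $\sim$. Indeed, if $e\sim e'$ are entries, then all exits of their tracks become exits of one track with an entry in $\mathcal A/{\sim}$. They therefore coincide there, and so do their successors. Hence $\sim$ is forward closed.

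*Step 3.* Apply Step 1 to $\mathcal A/{\equiv}$, obtaining $\mathcal B$. All merges made so far belong to $\sim$, so it remains to show that $\mathcal B$ is $\Phi_1$-closed. Let $F(a,x),F(a',x')\in\mathcal A$ with $F\in\Phi_1$, and let $a,a'$ be identified in $\mathcal B$. If $a=a'$, then $x\equiv x'$ by definition.

Otherwise, $a$ and $a'$ lie on one track of $\mathcal A/{\equiv}$. This track consists of tracks of $\mathcal A$ glued at entries. It cannot be a single track without entries, since Steps 2 and 3 merge nothing on such a track. So each constituent track has an entry. None has two, because its image lies on a track of $\mathcal B$ with an exit. Hence all these entries are $\equiv$-equivalent, and forward closure gives $x\equiv x'$. ∎

**Lemma 7.4** *Let $\Psi$ and $\Psi^-$ be disjoint sets of functional roles, and let $\Psi^-$ have no fork. Then the $\Psi$-closure of a satisfiable $\Psi^-$-closed ABox is computable in logarithmic space.*

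**Proof** In any satisfiable ABox, an object with an outgoing $\Psi$-edge is entered by at most one role of $\Psi$, since otherwise $\Psi^-$ would have a fork. In our ABox, such an object therefore has at most one incoming $\Psi$-edge.

Write $x\bowtie y$ if there are paths of $\Psi$-edges, possibly empty, from a common object to $x$ and to $y$ that spell the same sequence of roles. To test this for $x\neq y$, try all pairs of last edges and then walk backwards from both in lockstep. After the first step, the walk is deterministic. With $n$ objects, $n^2$ steps suffice. So $\bowtie$ and its transitive closure are computable in logarithmic space, and both are contained in the $\Psi$-closure.

Suppose that $x=z_0\bowtie\dots\bowtie z_k=y$, and that $x,y$ have $F$-successors $x',y'$ with $F\in\Psi$. In the quotient by the $\Psi$-closure, the common class of the $z_i$ has an outgoing $\Psi$-edge. It is therefore entered by at most one role of $\Psi$. Hence each $z_i$ has at most one incoming $\Psi$-edge, and so has a unique maximal backward path.

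On such objects, $\bowtie$ says that the backward paths spell the same roles and coincide from some position on. This relation is transitive. Thus $x\bowtie y$, and so $x'\bowtie y'$. The transitive closure of $\bowtie$ is therefore the $\Psi$-closure. ∎

**Proof of Theorem 3.1 (iii)** Lemma 7.1 settles the case of a knot. The other lower bounds were obtained in Section 5; the reduction from reachability given there works with or without the UNA. Suppose that there is no knot, and assume for now that the input is satisfiable.

We first observe that merging two $F$-successors $b,c$ of an object $a$ preserves $\{G\}$-closedness whenever $F\not\to G$. A new violation would require both $b$ and $c$ to have $G$-successors. Then $\{\exists F^-,\exists G\}$ is feasible, so $G=F^-$. But in that case $a$ is the only $G$-successor of both.

Process the components in a topological order of $\to$. At a component $\Psi$, proceed as follows.

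- If $\Psi$ has no fork, take the quotient by the $\Psi$-closure, using Lemma 7.3.
- Otherwise, $\Psi^-$ consists of functional roles and has no fork. Take the quotient by the $\Psi^-$-closure, using Lemma 7.3, and then by the $\Psi$-closure, using Lemma 7.4.

In the second case, $\Psi^-$ is strongly connected, since $F\to G$ implies $G^-\to F^-$ for $F,G\in\Psi$. If $\Psi^-$ met $\Psi$, it would be contained in $\Psi$, hence equal to it, and would have a fork. So Lemma 7.4 applies, and $\Psi^-$ lies in another component. If that component is earlier, the $\Psi^-$-closure merges nothing.

Thus every merge at this stage is caused by a role from $\Psi$ or from a later component. By the observation, all earlier components stay closed. After a constant number of logspace stages, we have a closed satisfiable quotient. By Lemma 5.1, it is satisfiable under the UNA.

On an arbitrary input, run the same procedure, rejecting if a bound on ports or incoming edges needed by the procedure fails. Accept iff the resulting quotient is satisfiable under the UNA. Every accepted ABox is satisfiable, and every satisfiable ABox is accepted. By part (i), the final test is in LogSpace if all live roles are symmetric, and in NLogSpace otherwise. ∎

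## 8. Query Answering: Data Complexity

We now consider certain answers to positive existential queries, which may use symbols outside $\mathcal T$. The ABox signature includes the symbols of the query. Following Lutz and Wolter, an upper bound for $\mathcal T$ refers to every query, and a lower bound to some query.

Call $\mathcal T$ *convex* if the following holds for every finite feasible set $\pi$ of flags and all connected conjunctive queries $q_1(x),\dots,q_k(x)$: if $\mathcal T$ and $\pi(x)$ entail $q_1(x)\vee\dots\vee q_k(x)$, then they entail some $q_i(x)$. Horn F-TBoxes are convex, as one sees by taking a direct product of countermodels.

**Theorem 8.1** *Let $\mathcal T$ be a satisfiable F-TBox without transitive roles.*

(i) *If $\mathcal T$ is not convex, then query answering is* coNP-*complete, with or without the UNA.*

(ii) *If $\mathcal T$ is convex, then query answering is in* AC⁰ *under the UNA. Without the UNA, it is in* AC⁰ *if $\mathcal T$ has no functional role,* P-*complete if it has a knot, and* LogSpace-*complete otherwise.*

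**Proof** Within the stated bounds, we can test satisfiability and compute the quotient $\mathcal B$ by the closure of the identity. Under the UNA, or without functional roles, a satisfiable ABox is already closed. The profiles of $\mathcal B$ consist of flags only.

Given any model $\mathcal I$ of $\mathcal B$, the construction of Lemma 5.1 with $h(b)=b^{\mathcal I}$ gives an unraveling that maps homomorphically to $\mathcal I$. So, under either semantics, $q(\vec a)$ is certain over $\mathcal B$ iff it holds in all unravelings.

An unraveling attaches one tree to each object. The available trees depend only on the flags of the object, and can be chosen independently. Write $q$ as a union of conjunctive queries, treating its constants as answer variables. The *kind* of a tree records, for each set of atoms of $q$ and each set $X$ of their variables, whether these atoms have a match in the tree that sends $X$ to the root. There are finitely many kinds.

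A match in the unraveling splits into role atoms matched between objects and groups of atoms matched in a single tree. A group shares with the rest only variables sent to its root. Hence the truth of $q(\vec a)$ is a first-order property of $\mathcal B$ labeled with kinds. Guessing the kinds gives the coNP upper bound.

Suppose that $\mathcal T$ is convex. By compactness, each feasible $\pi$ is realized by an element $d_\pi$ that satisfies only those connected conjunctive queries entailed by $\mathcal T$ and $\pi$. Fix one tree for each $\pi$, built from $d_\pi$, and let $\mathcal J$ be the resulting unraveling. Kinds are now determined by flags, so $\mathcal J\models q(\vec a)$ is a first-order property of $\mathcal B$.

A match in $\mathcal J$ uses only a finite rooted subtree at each object $b$. This subtree is a connected conjunctive query true at the corresponding $d_\pi$, and hence true at $b$ in every model of $\mathcal B$. So $\mathcal J\models q(\vec a)$ iff $q(\vec a)$ is certain. This proves the upper bounds in (ii). The lower bounds follow from Theorem 3.1, by querying a fresh concept name.

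If $\mathcal T$ is not convex, take a counterexample $\pi,q_1,\dots,q_k$ with $k$ minimal. Put $t=q_1$ and $f=q_2\vee\dots\vee q_k$. Then $\pi$ entails $t\vee f$ but neither $t$ nor $f$. We reduce from 2-colorability of 3-uniform hypergraphs, which is NP-complete (Schaefer, 1978). Make each vertex the center of a copy of the star of $\pi$. For each hyperedge $c=\{v_1,v_2,v_3\}$, add $P_j(c,v_j)$, where $P_1,P_2,P_3$ are fresh. This ABox is closed and satisfiable. Consider the query

$$\exists z,y_1,y_2,y_3\ \Big(\bigwedge_j P_j(z,y_j)\wedge\Big(\bigwedge_j t(y_j)\vee\bigwedge_j f(y_j)\Big)\Big).$$

If there is no proper coloring, the query holds in every model. Given a proper coloring, take disjoint models of the stars that refute $t$ at vertices of one color and $f$ at those of the other. Place the hyperedges in further disjoint models, and interpret the $P_j$ by the asserted pairs. As the $q_i$ are connected and do not mention the $P_j$, the query is false. ∎

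## 9. *DL-Lite* without Separation

The remaining eight logics of ACKZ are the fragments of $\textit{DL-Lite}_{bool}^{\mathcal{HN}}$ in which bounded roles may have sub-roles. They have no qualified restrictions and no role constraints. Without the UNA, we can still locate the boundary of AC⁰.

**Theorem 9.1** *Let $\mathcal T$ be a satisfiable $\textit{DL-Lite}_{bool}^{\mathcal{HN}}$ TBox. Without the UNA, $\mathrm{Sat}(\mathcal T)$ is in* AC⁰ *if $\pi\cup\{{\geq}N\,R\mid\exists R\in\pi\}$ is feasible for every feasible set $\pi$ of flags. Otherwise it is* LogSpace-*hard.*

**Proof** Suppose that the condition holds and that $\mathcal A$ has no clash. For each object, take a separate model with an element that realizes its flags enlarged in this way. Add the pairs in $R^{\mathcal A}$ between these elements. An element gains an $R$-successor only if it already has $N$ of them, so no concept in $\mathcal T$ changes its extension. The result is a model of $\mathcal T$ and $\mathcal A$. Satisfiability thus coincides with the absence of clashes, which is first-order.

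If the condition fails for $\pi$, then the star of the enlarged set is satisfiable, but not under the UNA. Apply Lemma 5.3. ∎

The list of five complexity classes in Theorem 3.1, however, is unlikely to suffice for these logics. A *comparator circuit* consists of gates $(x,y)\mapsto(x\wedge y,\,x\vee y)$, each of whose outputs is used at most once. The class CC consists of the problems logspace-reducible to evaluating such circuits. It lies between NLogSpace and P and is conjectured to differ from both (Mayr & Subramanian, 1992; Cook, Filmus, & Lê, 2014).

**Theorem 9.2** *Under the UNA, unsatisfiability is* CC-*complete for the $\textit{DL-Lite}_{horn}^{\mathcal{HF}}$ TBox consisting of $A_1\sqcap A_2\sqsubseteq\exists S_1$ and, for $j=1,2$,*

$$A_j\sqsubseteq\exists S_2,\qquad \exists S_j^-\sqsubseteq A_j,\qquad S_j\sqsubseteq W_j,\qquad {\geq}2\,W_j\sqsubseteq\bot.$$

**Proof** An object acts as a comparator with inputs $A_1$ and $A_2$. Their conjunction travels along its $W_1$-edge and arrives as $A_1$. Their disjunction travels along its $W_2$-edge and arrives as $A_2$.

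For hardness, take one object for each gate and assert the true inputs. An intermediate object converts an $A_1$-signal into an $A_2$-signal through its $W_2$-edge. An intermediate object with $A_1$ asserted makes the opposite conversion through its $W_1$-edge. So any wiring can be realized. Send the designated output to a fresh object carrying the appropriate assertion $\neg A_j$.

For membership, first check that no object has two $W_j$-successors and that there is no explicit contradiction. Introduce a Boolean variable for $S_j(a,b)$ whenever $b$ is the $W_j$-successor of $a$. Initially all variables are false. In one round, compute $A_j(b)$ as the disjunction of the incoming $S_j$-variables and of a constant saying whether $A_j(b)$ is asserted. Apply one comparator to $A_1(b)$ and $A_2(b)$. Its outputs, each in disjunction with a constant saying whether the corresponding $S_j$-edge is asserted, are the new values of the outgoing variables.

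Each value is used at most once, and a disjunction is one output of a comparator. So polynomially many rounds form a comparator circuit that computes the least fixed point. This fixed point extends to a model of the TBox and the positive assertions by adding anonymous successors where named ones are missing. The ABox is therefore unsatisfiable iff the fixed point contradicts a negative assertion. That condition is a disjunction of distinct variables and a constant. ∎

## 10. Conclusion

We have refined the data complexity classification of ACKZ from logics to single TBoxes. For separated TBoxes without the UNA, the patterns (N1)–(N4) mark the boundary between P and NP. For functionality constraints, knots mark the boundary between logarithmic space and P, and the classification of satisfiability is complete. Without transitivity, so is that of query answering.

Some cases remain open. For tractable TBoxes that are not plain, such as $\{A\sqsubseteq\neg{\geq}2\,R\}$, we have shown only that satisfiability is LogSpace-hard and in P. We have not treated TBoxes that violate (S3), or the problem of deciding convexity. For the eight logics without separation, Theorem 9.1 gives only the first boundary. Theorem 9.2 shows that a full classification of their TBoxes under the UNA needs a further class, unless CC equals NLogSpace or P.
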